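\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Av}{\mathbb{E}}

\begin{document}
\title{Rado Numbers for Any Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Whenever the positive integers are colored with finitely many colors, some color class contains a solution to $x+y=z$. This is \emph{Schur's theorem} \cite{Schur}, and Rado \cite{Rado} determined all the linear equations with the same property. For such an equation $\E$, the \emph{$k$-color Rado number} $R_k(\E)$ is the least $n$ for which no $k$-coloring of $[n]=\{1,\dots,n\}$ avoids monochromatic solutions. We study the equations $a(x-y)=bz$. Throughout, $a$ and $b$ are coprime positive integers and $M=\max\{a,b\}$.

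Closely related are the \emph{generalized Schur numbers} $S(m,k)=R_k(x_1+\dots+x_{m-1}=x_m)$. For $m\ge3$ we have
\begin{equation}\label{Znam}
m^k-m^{k-1}-\dots-m-1\le S(m,k)\le R_k(x-y=(m-2)z).
\end{equation}
The first inequality is due to Zn\'am \cite{Znam}. The second, noted by Myers \cite{Myers}, comes from setting $m-2$ of the summands equal. Zn\'am's bound is exact for $k=2$ \cite{BB} and $k=3$ \cite{BMRS}. Using SAT solvers, Chang, De Loera, and Wesley proved a conjecture of Myers and two further formulas.

\begin{theorem}[{\cite[Theorem 1.2]{CDW}}]\label{ThmCDW}
We have $R_3(x-y=(m-2)z)=m^3-m^2-m-1$ for $m\ge3$, $R_3(a(x-y)=(a-1)z)=a^3+(a-1)^2$ for $a\ge3$, and $R_3(a(x-y)=bz)=a^3$ for $a\ge b+2$.
\end{theorem}

Khamseh and Safareh \cite{KS} found a smaller certificate for the first formula, and Ahmed, Zaman, and Bright \cite{AZB} gave three-color lower bounds for $b>a$. With four or more colors, we know of exact values for only finitely many of these equations. Our first result treats every number of colors.

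\begin{theorem}\label{ThmMain}
There is an absolute constant $C$ such that the following hold for all $k\ge3$.
\begin{enumerate}
\item If $m\ge 2^{k^C}$, then $R_k(x-y=(m-2)z)=m^k-m^{k-1}-\dots-m-1$.
\item If $M\ge 2^{k^C}$, then $\max\{a,b\}^k\le R_k(a(x-y)=bz)\le\max\{a,b+3\}^k$.
\item If $M\ge 2^{k^C}$, then $R_k(a(x-y)=bz)=M^k$ if and only if either $a\ge b+3$, or $a=b+2$ and $k\le5$.
\end{enumerate}
\end{theorem}

Thus, for large $a$, the range $a\ge b+2$ of Theorem \ref{ThmCDW} remains correct for four and five colors, and becomes $a\ge b+3$ from six colors on. Part 1 also shows that Zn\'am's bound is eventually exact for each $k$.

\begin{corollary}\label{CorSchur}
$S(m,k)=m^k-m^{k-1}-\dots-m-1$ for $k\ge3$ and $m\ge2^{k^C}$.
\end{corollary}

It is natural to ask whether the coefficients really have to be large. This is a question about fixed $a,b$ and growing $k$. In that regime Sanders \cite{Sanders}, improving on Cwalina and Schoen \cite{CS}, proved
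\begin{equation}\label{SandersBound}
R_k(a(x-y)=bz)\le\exp\big(O_{a,b}(k^2\log^{O(1)}2k)\big).
\end{equation}
The lower bounds known to us are exponential in $k$, and Sanders suggests that the exponent $2$ may be an artifact of the method. We show that it is optimal.

\begin{theorem}\label{ThmLower}
If $(a,b)\ne(1,1),(1,2)$, then $R_k(a(x-y)=bz)\ge2^{k^2/200}$ for all $k\ge1$.
\end{theorem}

\begin{corollary}\label{CorGrowth}
Let $(a,b)\neq(1,1),(1,2)$. Then $R_k(a(x-y)=bz)=\exp(k^{2+o(1)})$ as $k\to\infty$. Moreover, $R_k(a(x-y)=bz)>(M+3)^k$ whenever $M+3<2^{k/200}$.
\end{corollary}

So the formulas of Theorem \ref{ThmMain} fail below a threshold that is exponential in $k$, and the hypothesis there has the right shape. We do not know whether $2^{k^C}$ can be replaced by $2^{Ck}$. We also do not determine the exact values outside parts 1 and 3. For $b=a-1$, Lemma \ref{LemOne} gives a lower bound extending the second formula of Theorem \ref{ThmCDW}.

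Section \ref{SecDense} describes the structure of long colorings without monochromatic solutions. Section \ref{SecColorings} constructs the colorings behind our lower bounds. Section \ref{SecRado} contains the upper bounds and the proofs of the main results, and Section \ref{SecIncrement} proves the density lemma used in Section \ref{SecDense}. No proof relies on a computer, except through the case $k=3$, $a=b+2$ quoted from Theorem \ref{ThmCDW}.

\section{Good Colorings and Dense Colors}\label{SecDense}

\subsection{Background and Notation}
We write $R_k$ for $R_k(a(x-y)=bz)$ and call a coloring \emph{good} if it has no monochromatic solution. The solutions are the triples $(y+bt,y,at)$. Hence a coloring is good exactly when, for all $t\ge1$ and all colors $c$,
\begin{equation}\label{basic}
\text{if $at$ has color $c$, then no two integers of color $c$ differ by $bt$.}
\end{equation}
The length $|I|$ of an interval of integers is its cardinality. The following lemma is proved in Section \ref{SecIncrement}.

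\begin{lemma}\label{LemDense}
There is an absolute constant $C_0$ with the following property. Let $0\le n<k$, $0<\delta\le1/(2k)$, and $K=2^{\delta^{-C_0}}$. In a good $k$-coloring of $[N]$ with $N\ge KM^{n+1}$, at most $k-n-1$ colors have density at least $\delta$ in some interval of length at least $KbM^n$.
\end{lemma}

In this section and in Section \ref{SecRado} we take $k\ge2$, $\delta=1/(100k^2)$, and $K$ as in the lemma. We say that $M$ is \emph{large} if it exceeds both $1000^kK$ and a suitable absolute constant. If $M$ is large for $k$ colors, then it is large for fewer colors.

\subsection{Layers}
Let $M$ be large, and let $\chi$ be a good $k$-coloring of $[N]$ with $N\ge M^k/2$. For $0\le j<k$ put
\[
\chi_j(u)=\chi(a^ju),\qquad N_j=\lfloor N/(2M)^j\rfloor\ge 2^{-k-1}M^{k-j}\ge KM^{k-j-1}.
\]
Each $\chi_j$ is good on its domain, which contains $[N_j]$.

\begin{lemma}\label{LemLayers}
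The colors can be named $0,\dots,k-1$ so that, for each $j$, the coloring $\chi_j$ uses only colors $c\ge j$ on $[N_j]$, and each $c>j$ has density less than $\delta$ in every subinterval of $[N_j]$ of length at least $KM^{k-j-1}$.
\end{lemma}

\begin{proof}
Suppose that $j\le k-2$, that the colors below $j$ have been named, and that $\chi_j$ avoids them on $[N_j]$. Give the name $j$ to its most frequent color there. Lemma \ref{LemDense}, with $k-j$ colors and $n=k-j-2$, gives the density statement.

In particular, fewer than $N_j/4$ points of $[N_j]$ have $\chi_j\ne j$. Let $t\le N_{j+1}$. There are at least $N_j/2$ pairs $\{y,y+bt\}$ in $[N_j]$, and each point lies in at most two of them. So some pair has color $j$, and \eqref{basic} gives $\chi_{j+1}(t)=\chi_j(at)\ne j$.
\end{proof}

We always name the colors in this way. Let $E_c(\ell)$ be the number of $u\in[1,\ell]$ with $\chi_c(u)\ne c$. Suppose $j<c$ and $q=ba^{c-j-1}$. If $\chi_c(u)=c$, then by \eqref{basic} no two points with $\chi_j=c$ differ by $qu$. Measuring distances from the first such point, we find that if $a^c\ell\le N$, then
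\begin{equation}\label{first}
\begin{gathered}
\text{a progression with difference $q$ and at most $\ell+1$ terms}\\
\text{has at most $1+E_c(\ell)$ points with $\chi_j=c$.}
\end{gathered}
\end{equation}
This lets us bound the minority colors in short intervals as well. Put $T_j=bM^{k-j-2}$ for $j\le k-2$, put $T_{k-1}=0$, and put $\varepsilon_j=(k-1-j)k\delta\le1/100$.

\begin{lemma}\label{LemCount}
Every interval $I\subseteq[N_j]$ has at most $T_j+\varepsilon_j(T_j+|I|)$ points with $\chi_j\ne j$.
\end{lemma}

\begin{proof}
We use downward induction on $j$, the case $j=k-1$ being trivial. Fix $c>j$ and let $q=ba^{c-j-1}$. Cut $I$ into at most $1+|I|/(qN_c)$ intervals of length at most $qN_c$. In each, apply \eqref{first} to the $q$ residue classes modulo $q$, and bound $E_c$ by the induction hypothesis. The number of points of $I$ with $\chi_j=c$ is then at most
\[
\Big(q+\frac{|I|}{N_c}\Big)\big(1+(1+\varepsilon_c)T_c\big)+\varepsilon_c|I|.
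\]
We have $(1+2T_c)/N_c\le3\cdot2^{k+1}/M\le\delta$. If $c=k-1$, then $q\le T_j$. Otherwise $qT_c\le T_j$ and $q\le T_j/M\le\delta T_j$. In both cases the count is at most
\begin{equation}\label{onecolor}
T_j+(\varepsilon_{j+1}+\delta)(T_j+|I|).
\end{equation}
If $j=k-2$, there is only one color $c$ and we are done.

If $j\le k-3$, apply Lemma \ref{LemDense} to $\chi_j$ with $n=k-j-3$. At most two colors reach density $\delta$ in a subinterval of $[N_j]$ of length at least $KT_j/M$, and $j$ is one of them. So all colors $c>j$, with at most one exception, have at most $\delta|I|+KT_j/M\le\delta(T_j+|I|)$ points in $I$. We use \eqref{onecolor} for the exception and add the bounds.
\end{proof}

\begin{corollary}\label{CorGap}
If $at\le N$ and $\chi(at)=0$, then $N-bt\le2.1\,bM^{k-2}$.
\end{corollary}

\begin{proof}
Suppose $w=N-bt>0$. For each $y\in[w]$, one of $y$ and $y+bt$ has a nonzero color. Lemma \ref{LemCount}, applied to $[w]$ and $bt+[w]$, gives $w\le2(1.01\,T_0+0.01\,w)$.
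\end{proof}

\section{Lower Bound Coloring Lemmas}\label{SecColorings}

In this section $M$ need not be large. For $a\ge2$, let $v_a(n)$ be the largest $j$ with $a^j\mid n$. Every solution satisfies $v_a(z)=v_a(x-y)+1$. The case $a>b$ of the first lemma is \cite[Lemma 4.1]{CDW}.

\begin{lemma}\label{LemPower}
$R_k\ge M^k$, and the inequality is strict if $b\ge a$.
\end{lemma}

\begin{proof}
If $a>b$, color $[a^k-1]$ by $v_a$. If $b\ge a$, let $U_j=\{a^ju:u\in[b^{k-j}]\}$, and color $n\in[b^k]$ by the largest $j\le k-1$ with $n\in U_j$. In a solution with $x,y\in U_j$ we have $x-y=a^jbu$ and $z=a^{j+1}u$, where $1\le u<b^{k-j-1}$. This is impossible for $j=k-1$, and otherwise it gives $z\in U_{j+1}$.
\end{proof}

The next two colorings modify $v_a$. In both, $v_a$ never takes two consecutive values on one color class. Since $v_a(x-y)=\min\{v_a(x),v_a(y)\}$ when the two valuations differ, any monochromatic solution must then satisfy
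\begin{equation}\label{vals}
v_a(x)=v_a(y)<v_a(z).
\end{equation}

\begin{lemma}\label{LemOne}
If $a\ge2$ and $k\ge3$, then $R_k(a(x-y)=(a-1)z)\ge a^k+a^{k-1}-2a+1$.
\end{lemma}

\begin{proof}
Let $b=a-1$, $\Delta=ba^{k-1}$, and $N=a^k+a^{k-1}-2a$. Cut $[N]$ into consecutive blocks labeled $2,3,\dots,k-1,0,k-1,\dots,3,2$. The middle block has length $\Delta$, and a block labeled $j\ge2$ has length $ba^{j-1}$. Color each nonmultiple of $a$ by the label of its block, color $a^k$ with $0$, and color the other multiples of $a$ by $v_a$.

By \eqref{vals}, in a monochromatic solution $x$ and $y$ are nonmultiples of $a$. In color $0$ we would have $z=a^k$ and $x-y=\Delta$, which is too long for the middle block. In color $j\ge2$, the difference $x-y$ is a multiple of $ba^{j-1}$, so $x$ and $y$ lie in opposite blocks. Then $x-y\ge\Delta+ba^{k-2}>bN/a$, a contradiction.
\end{proof}

This bound equals the known value for $k=3$, and also the value $R_4(3(x-y)=2z)=103$ computed in \cite{CDW}. For $a=b+2$ we need a further idea. We remove a few multiples of $a^2$ from color $2$, which frees that color for use on nonmultiples of $a$.

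\begin{lemma}\label{LemTwo}
If $a\ge15$ is odd and $k\ge6$, then $R_k(a(x-y)=(a-2)z)>a^k$.
\end{lemma}

\begin{proof}
Put $b=a-2$ and
\[
T=ba^{k-2},\qquad\Delta=aT,\qquad\ell=\tfrac23a^{k-2},\qquad\ell'=\tfrac ab\ell,\qquad P=T+2\ell.
\]
Then $a^k=\Delta+2P+2\ell$ and $\frac abT=T+3\ell$. Since $a\ge15$, we have $\ell'\le ba^{k-3}$ and $6\ell+9\ell'\le T$. Define unions of real intervals by
\begin{align*}
F&=\textstyle\bigcup_{i=0}^2\big(iP+(0,\ell]\big)\cup\big(\Delta+iP+(\ell,2\ell]\big),\\
G&=(2\ell,P]\cup\big(\Delta+P+(2\ell,P]\big),\\
D&=\big(\Delta-2P+(0,2\ell)\big)\cup\big(\Delta-P+(0,2\ell)\big)\cup\big(P+(-\ell,\ell)\big)\cup\big(2P+(-\ell,\ell)\big),
\end{align*}
and let $H=\frac abD$. The sets $F$ and $G$ are disjoint, and $D\subset(T,\Delta)$. Every difference of two points of $F$ that lies in $(0,\Delta]$ belongs to $(0,\ell)\cup D$. Modulo $T$, the four intervals of $H$ are
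\[
(-4\ell',-2\ell'),\quad(3\ell-2\ell',3\ell),\quad(3\ell+\ell',3\ell+3\ell'),\quad(6\ell+3\ell',6\ell+5\ell').
\]
These are disjoint and span at most $T$, so distinct points of $H$ are incongruent modulo $T$.

Color $a^k$ with $0$, and color each $n<a^k$ with $v_a(n)$ apart from the following exceptions:
\[
\begin{array}{c|c|c}
v_a(n)&\text{location of }n&\text{color}\\\hline
0&F&2\\
0&G&k-1\\
2&(0,\ell')&k-2\\
2&H&k-1
\end{array}
\]
Since $k\ge6$, a monochromatic solution satisfies \eqref{vals}. This leaves four colors to check.

\emph{Color $0$.} Here $z=a^k$, so $x=y+\Delta$ and $y\le2P+2\ell$. Then $y$ or $y+\Delta$ lies in $F\cup G$ and has been recolored.

\emph{Color $2$.} Here $x,y\in F$, $v_a(z)=2$, and $x-y\le\Delta$. So $z\in(0,\ell')\cup H$, and $z$ has been recolored.

\emph{Color $k-2$.} Here $x,y<\ell'$, whereas $a^{k-2}\mid z$ gives $x-y\ge ba^{k-3}\ge\ell'$.

\emph{Color $k-1$.} Either $z\in H$ or $v_a(z)=k-1$, and in both cases $T\le x-y<\Delta$. No two points of $G$ have such a difference. So $x,y\in H$ and $v_a(z)=k-1$. But then $T\mid x-y$, which is impossible.
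\end{proof}

The last coloring spends a few colors on the integers that have a large digit. On the remaining integers the equation holds digit by digit, so each further color can handle all digit positions at once. The use of digits without carries is familiar from Behrend's construction \cite{Behrend}. The two colorings of digit vectors are higher-dimensional versions of the valuation and logarithm colorings in \cite{FK,CDW}.

\begin{lemma}\label{LemDigits}
Let $J=\lceil\log_2M\rceil+1$ and $\lambda=\max\{a,b/(2a)\}$, and suppose $\lambda>1$. Then $R_{4Jr+q}>\frac12\lambda^{q(r+1)}$ for all integers $r\ge0$ and $q\ge1$.
\end{lemma}

\begin{proof}
Let $L=\lceil\lambda^q\rceil\ge2$. We color $[N]$, where $N=(L-1)L^r\ge\frac12\lambda^{q(r+1)}$. Write $\|\cdot\|$ for the distance to the nearest integer. For $1\le i\le r$ and $0\le j\le J$ put
\[
u_{i,j}(n)=(a/b)^{J-j}\,n/L^i\in\R/\Z.
\]
Every solution satisfies $u_{i,j-1}(x)-u_{i,j-1}(y)=u_{i,j}(z)$ for $j\ge1$.

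Suppose first that $\|n/L^i\|\ge2^{-J-1}$ for some $i\in[r]$. Fix such an $i$, and let $j\ge1$ be least with $\|u_{i,j}(n)\|\ge2^{-j-1}$. Then $u_{i,j-1}(n)$ lies in the arc $[-2^{-j},2^{-j})$, which is the whole circle when $j=1$. Split this arc into four half-open arcs of length $2^{-j-1}$. Color $n$ by $i$, $j$, and the arc containing $u_{i,j-1}(n)$. This uses $4Jr$ colors. If $x$ and $y$ both have this color, then $\|u_{i,j}(z)\|<2^{-j-1}$, so $z$ does not.

Now suppose that $\|n/L^i\|<2^{-J-1}$ for all $i\in[r]$. For $0\le i\le r$, let $m_i(n)$ be the integer nearest to $n/L^i$. Define $d(n)=(d_0,\dots,d_r)$ by $d_r=m_r$ and $d_i=m_i-Lm_{i+1}$ for $i<r$. Then $n=\sum d_iL^i$, so $d(n)\neq0$. Also $0\le d_r\le L-1$, and $|d_i|\le(L+1)/4\le L-1$ for $i<r$. Hence $1\le\|d(n)\|_\infty<\lambda^q$.

If a solution consists of three such integers, then $a\,m_i(x)-a\,m_i(y)-b\,m_i(z)$ is an integer of absolute value less than $(2a+b)2^{-J-1}<1$. It therefore vanishes, and
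\[
a\big(d(x)-d(y)\big)=b\,d(z).
\]
We now use $q$ new colors $0,\dots,q-1$. If $\lambda=a$, color $n$ by the largest $j$ such that $a^j$ divides every coordinate of $d(n)$. If $x$ and $y$ have color $j$, then $a^{j+1}$ divides $d(z)$. If instead $\lambda=b/(2a)$, color $n$ by $\lfloor\log_\lambda\|d(n)\|_\infty\rfloor$. If $x$ and $y$ have color $j$, then $\|d(z)\|_\infty<2a\lambda^{j+1}/b=\lambda^j$. In neither case does $z$ have color $j$.
\end{proof}

\section{Two Parameter $k$-color Rado Numbers}\label{SecRado}

\subsection{Rado Numbers $R_k(x-y=bz)$}
Define $n_0=0$ and $n_j=(b+2)n_{j-1}+1$. With $m=b+2$, we have $bn_j+1=m^j-m^{j-1}-\dots-1$ for $j\ge1$.

\begin{lemma}\label{LemExact}
If $a=1$ and $b$ is large, then $R_k\le bn_k+1$.
\end{lemma}

\begin{proof}
Suppose $\chi$ is a good $k$-coloring of $[bn_k+1]$. Rename the colors of Lemma \ref{LemLayers} as $1,\dots,k$ in reverse order. Then $[L_j]$ contains only colors up to $j$, where $L_j=N_{k-j}\ge2^{-k-1}b^j$. Let $A_i=\chi^{-1}(i)$.

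Call a partial coloring of an interval \emph{$j$-admissible} if it uses only colors $i\le j$ and no two points of color $i$ differ by an element of $A_i$. By \eqref{basic}, we obtain such a coloring by listing a residue class modulo $b$ in order and erasing the colors above $j$. Put $\eta_j=12^{j-k-1}$. We prove the following for $0\le j\le k$.

\medskip\noindent\textbf{Claim.} \emph{A $j$-admissible partial coloring of an interval of length $w$ leaves at least $(1-\eta_j)(w-n_j)$ points uncolored.}
\medskip

The case $j=k$ gives a contradiction, because the class of $1$ modulo $b$ has $n_k+1$ points and all of them are colored.

The case $j=0$ is trivial. Assume the claim for $j-1$, and write $\eta=\eta_{j-1}\le1/144$, $n=n_{j-1}$, and $f=bn$. Then $n_j=2n+f+1$, and $f+1\le2b^{j-1}\le\eta L_j$ since $b$ is large. For $f\le h\le L_j$, applying the claim to each residue class of $[h]$ modulo $b$ shows that $|A_j\cap[h]|\ge(1-\eta)(h-f)$. Hence
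\begin{equation}\label{holes}
\big|[h]\setminus A_j\big|\le f+\eta\max\{h-f,0\}\qquad(h\le L_j).
\end{equation}
In particular, $s=\min A_j$ satisfies $s\le f+1$.

Take a $j$-admissible partial coloring of $[w]$, where we may assume $\ell=w-n_j>0$. Let $X$ be its set of points of color $j$, and let $U$ be the number of uncolored points. Erasing color $j$ shows that each subinterval $I$ contains at least
\begin{equation}\label{uncol}
(1-\eta)(|I|-n)-|X\cap I|
\end{equation}
uncolored points. We must show that $U\ge(1-12\eta)\ell$. This follows from \eqref{uncol} if $X$ is empty, so let $p=\min X$ and $p+D=\max X$.

\emph{Case 1: $\ell\ge w/4$.} Differences within $X$ avoid $A_j$. By \eqref{holes}, an interval $I$ of length at most $L_j$ therefore has at most $1+f+\eta|I|$ points of $X$. Thus
\[
|X|\le(1+w/L_j)(f+1)+\eta w\le f+1+2\eta w,
\]
and \eqref{uncol} gives $U\ge\ell-3\eta w\ge(1-12\eta)\ell$.

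In the remaining cases $\ell<w/4$, so $w\le3(f+1)\le L_j$.

\emph{Case 2: $D\le f$.} The intervals $[1,p-1]$ and $[p+D+1,w]$ avoid $X$ and have total length at least $2n+\ell$. So $U\ge(1-\eta)\ell$.

\emph{Case 3: $D\ge2s$.} Each residue class modulo $s$ has at least two points in $[p,p+D]$, and no two consecutive points of a class lie in $X$. So $|X|\le2w/3$. Since $n\le w/b$, \eqref{uncol} gives $U\ge w/4>\ell$.

\emph{Case 4: $f<D<2s$.} Put $d=D-f$ and $g=f+1-s\ge0$. Consider the disjoint intervals $J_1=[p,p+D-s]$ and $J_2=J_1+s$, each of length $d+g$. As $s\in A_j$, we have
\[
|X\cap J_1|+|X\cap J_2|\le d+g.
\]
The distances from $X\cap J_1$ to $p+D$, and from $X\cap J_2$ to $p$, lie in $[s,D]\setminus A_j$. By \eqref{holes} this set has at most $f+\eta d-(s-1)=g+\eta d$ elements. So we also have $|X\cap J_1|+|X\cap J_2|\le2g+2\eta d$. Averaging the two bounds gives
\[
|X\cap J_1|+|X\cap J_2|\le(\tfrac12+\eta)d+\tfrac32g\le(1-\eta)(d+2g).
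\]
Finally, apply \eqref{uncol} to $[1,p+D-s]$ and $[p+s,w]$. These intervals are disjoint, they meet $X$ only in $J_1$ and $J_2$, and their total length is $2n+\ell+d+2g$. Hence $U\ge(1-\eta)\ell$.
\end{proof}

\subsection{Rado Numbers $R_k(a(x-y)=bz)$}

\begin{lemma}\label{LemRec}
If $M$ is large, then $R_k\le\max\{a,b+3\}\,R_{k-1}$.
\end{lemma}

\begin{proof}
Let $N$ be the right side, so $N\ge M^k$ by Lemma \ref{LemPower}. Suppose $\chi$ is a good $k$-coloring of $[N]$. Since $\chi_1$ is good on $[R_{k-1}]$, it uses all $k$ colors there. So $\chi(at)=0$ for some $t\le R_{k-1}$. Then $N-bt\ge3R_{k-1}\ge3M^{k-1}$, contrary to Corollary \ref{CorGap}.
\end{proof}

The boundary case $a=b+2$ needs a closer look at the layers.

\begin{lemma}\label{LemFourFive}
If $k\in\{4,5\}$, $b=a-2$, and $a$ is large, then $R_k=a^k$.
\end{lemma}

\begin{proof}
By Theorem \ref{ThmCDW} and induction we may assume $R_{k-1}=a^{k-1}$. Suppose $\chi$ is a good $k$-coloring of $[a^k]$. All implied constants below are absolute.

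\emph{Step 1: $\chi_j\ge j$ on $[1,N_j']$, where $N_j'=a^{k-j}-\frac j5a^{k-j-1}$ and $0\le j<k$.} Assume this for some $j\le k-2$, and let $h=k-j$. Then $\chi_j$ is a good $h$-coloring of $[1,N_j']$, to which Section \ref{SecDense} applies. Color $j$ plays the role of color $0$ there, because it has density above $1/2$ in $[N_j]$. If $at\le N_j'$ and $\chi_j(at)=j$, then Corollary \ref{CorGap} gives
\[
t\ge(N_j'-1)/b-2.1a^{h-2}\ge a^{h-1}-(\tfrac j5+0.1)a^{h-2}-\tfrac1b>N_{j+1}'.
\]
This proves the step. Lemma \ref{LemLayers}, applied to these same colorings, also shows that $E_c(a^{k-c}/2)\le a^{k-c}/100$ for each color $c$.

\emph{Step 2: if $j\le k-2$, $y\le a^{k-j}$, and $a\nmid y$, then $\chi_j(y)\ne j+1$.} By \eqref{basic}, it suffices to find $t$ and $t'$ with $|at-y|=bt'$ and $\chi_{j+1}(t)=\chi_{j+1}(t')=j+1$. We use downward induction on $j$.

Let $j=k-2$. By Step 1, $\chi_{k-1}=k-1$ on $[a-1]$. Choose $t'\in[a-1]$ and $t$ with $y+bt'=at$. If $t<a$, we are done. Otherwise $a\le t<a+b$, and the pair $(t-b,a-t')$ works.

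Let $j<k-2$ and $h=k-j-1\ge2$. Choose a real interval of length $a^h/4$ in $(0,a^h]$ with $y/a$ as an endpoint. Let $t$ run over the integers in its interior with $at\equiv y\pmod b$, and put $t'=|at-y|/b$. Then $t$ and $t'$ run through progressions in $[a^h]$ with differences $b$ and $a$ and at least $a^{h-1}/5$ terms, and $a\nmid t'$. It is enough to show that more than half of each progression has $\chi_{j+1}=j+1$.

Colors up to $j$ occur only above $N_{j+1}'$, and by induction color $j+2$ occurs only on multiples of $a$. These account for a proportion $O(1/a)$. For a color $c\ge j+3$, split each progression into progressions with difference $ba^{c-j-2}$. Each of these has between $a^{k-c}/5$ and $a^{k-c}/2$ terms. By \eqref{first} and Step 1, color $c$ accounts for a proportion at most $1/20+O(1/a)$. There are at most two such colors, so the step follows.

\emph{Step 3: reduction to a covering problem.} By Steps 1 and 2, for $a\nmid u$ we have
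\[
\chi_{k-1}(u)=k-1\ \ (u<a),\quad\chi_{k-2}(u)=k-2\ \ (u\le3a),\quad\chi_{k-3}(u)\in\{k-3,k-1\}\ \ (u\le3a^2).
\]
Let $H=\{u\le3a^2:a\nmid u,\ \chi_{k-3}(u)=k-1\}$. By the first of these facts and \eqref{basic}, the elements of $H$ are distinct modulo $ab$. So each residue class modulo $a$ contains at most $b$ of them.

Since $R_{k-1}=a^{k-1}$, some $at\le a^k$ has color $0$. Let $q=ba^{k-4}$ and pick $y_0\in[q]$. If $k=5$, choose $y_0$ so that $a$ divides neither $y_0$ nor $y_0+bt$. On $I=\{0,\dots,2a^2+4a-1\}$ define
\[
\alpha(i)=\chi(y_0+qi),\qquad\beta(i)=\chi(y_0+qi+bt).
\]
These are defined because $q|I|\le2a^{k-1}\le a^k-bt$. They are never both $0$, and if $k=5$ they are never $1$, by Step 2. Say that $\alpha$ or $\beta$ \emph{covers} $i$ if its value there is $k-3$, $k-2$, or $k-1$. Then every $i\in I$ is covered by at least one of them.

\emph{Step 4: the covering is impossible.} Call the residue classes of $I$ modulo $a$ \emph{rows}, and those modulo $a^2$ \emph{cells}. Each row has $2a+4$ points and consists of $a$ cells, four of which have three points and the rest two. For either $\alpha$ or $\beta$, let $X,Y,Z$ be the sets where it equals $k-3,k-2,k-1$ respectively. By \eqref{basic} and Step 3:
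\begin{itemize}
\item Positive differences within $X$ are multiples of $a$ or lie in $H$. Hence $X$ has at most $b$ points in each row other than the row of $\min X$.
\item $Y$ meets at most one cell in each row.
\item $Z$ has at most one point in each cell, and no difference within $Z$ lies in $H$.
\end{itemize}
Let $X'$ and $Z'$ consist of one point of $X$, respectively $Z$, from each row that it meets. The sums in $X'+Z$ are distinct, as are those in $X+Z'$. Thus $|X'||Z|$ and $|X||Z'|$ are $O(a^2)$, and $|X||Z|=O(a^3)$. Also $|X|,|Z|\le a^2+O(a)$ and $|Y|\le3a$. So each of $\alpha,\beta$ covers at most $a^2+O(a^{3/2})$ points, and therefore each covers at least $a^2-O(a^{3/2})$. It follows that one of $X,Z$ has at least $a^2/2$ points, and the other meets only $O(1)$ rows.

We can therefore choose a row which, for both $\alpha$ and $\beta$, misses one of $X,Z$ and does not contain $\min X$. In this row a coloring covers at most $b+3=a+1$ points if $Z$ is missed, and at most $a+2$ points if $X$ is missed. To cover all $2a+4$ points, both colorings must miss $X$. But some three-point cell of the row misses both sets $Y$, and at most two of its points are covered. This contradiction and Lemma \ref{LemPower} finish the proof.
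\end{proof}

\subsection{Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{ThmMain} and Corollary \ref{CorSchur}]
Choose $C$ so that $M$ is large whenever $M+2\ge2^{k^C}$. Part 1 and the corollary follow from Lemma \ref{LemExact} and \eqref{Znam}. Since $R_1=\max\{a,b+1\}$, part 2 follows from Lemmas \ref{LemPower} and \ref{LemRec}.

For part 3, the case $a\ge b+3$ is contained in part 2. If $b\ge a$ or $b=a-1$, then $R_k>M^k$ by Lemma \ref{LemPower} or Lemma \ref{LemOne}. If $a=b+2$, then $a$ is odd. We apply Theorem \ref{ThmCDW} for $k=3$, Lemma \ref{LemFourFive} for $k=4,5$, and Lemma \ref{LemTwo} for $k\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLower} and Corollary \ref{CorGrowth}]
We have $M\ge2$, so Lemma \ref{LemPower} settles $k\le200$. In the notation of Lemma \ref{LemDigits}, $J\le3\log_2M$. Also $\lambda^3\ge M$: if $a\ge2$, then $\lambda^3\ge\max\{a,ab/2\}$, and if $a=1$, then $b\ge3$ and $\lambda^3=b^3/8\ge b$. For $k>200$ take $r=\lfloor k/(8J)\rfloor$ and $q=k-4Jr\ge k/2$. Then
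\[
\log_2R_k\ge\frac{k^2}{16J}\log_2\lambda-1\ge\frac{k^2}{144}-1\ge\frac{k^2}{200}.
\]
The corollary follows from this bound and \eqref{SandersBound}.
\end{proof}

\section{The Density Increment}\label{SecIncrement}

We now prove Lemma \ref{LemDense}. The Bohr set technique is Bourgain's \cite{Bourgain}. Tracking the largest density of each color on translates follows Chapman and Prendiville \cite{CP} and Sanders \cite{Sanders}. To lose nothing in the exponent of $M$, we run the argument on the coefficients of polynomials in $a$ and $b$. Such polynomials also index the variables of the SAT encoding in \cite{CDW}.

Let $A_c$ denote the color classes. Let $\mathcal D$ be the set of colors counted in the lemma, and suppose for a contradiction that $|\mathcal D|\ge k-n$.

\subsection{Finding a Dense Color with Many Forbidden Differences}
Put $L=\lfloor K/(2k)\rfloor$ and $g_l=a^lb^{n+1-l}$. For $t=(t_0,\dots,t_n)\in\Z^{n+1}$ and $0\le i\le n$ define
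\[
\pi_i(t)=\sum_{l=i}^ng_lt_l,\qquad\zeta_i(t)=\frac ab\pi_i(t)=\sum_{l=i}^ng_{l+1}t_l.
\]
If $\|t\|_\infty\le L$, then $|\pi_i(t)|\le KbM^n/2$ and $|\zeta_i(t)|\le N$. For a finite nonempty set $V\subset\Z^{n+1}$ let
\[
\sigma_{c,i}(V)=\max_{y\in\Z}\ \Pr_{t\in V}\,[\,y+\pi_i(t)\in A_c\,].
\]

\begin{lemma}\label{LemPopular}
Let $V=B^{n+1}$, where $B=-B$ is a set of at least three integers in $[-L,L]$. Then there are $c$, $i$, and $T\subseteq V$ such that $\sigma_{c,i}(V)\ge\delta/2$, $|T|\ge\delta|V|/2$, and $\pi_i(T)$ is disjoint from $A_c-A_c$.
\end{lemma}

\begin{proof}
Conditioning on $t_i$ shows that $\sigma_{c,i}(V)\le\sigma_{c,i+1}(V)$ for $i<n$. Suppose $c\in\mathcal D$ is dense in the interval $I$. Averaging over the $y$ within distance $|I|/2$ of $I$ gives $\sigma_{c,0}(V)\ge\delta/2$.

For random $t\in V$, the value $\zeta_i(t)$ is symmetric and vanishes with probability at most $1/3$. So there is a color $c_i$ with $\Pr[\zeta_i(t)\in A_{c_i}]\ge1/(3k)\ge\delta/2$. If $i<n$, then conditional on $t_n$ the value $\zeta_i(t)$ is distributed as a translate of $\pi_{i+1}(t)$. Hence $\sigma_{c_i,i+1}(V)\ge\delta/2$.

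Since $|\mathcal D|+n+1>k$, some $c=c_i$ lies in $\mathcal D\cup\{c_0,\dots,c_{i-1}\}$. For this color $\sigma_{c,i}(V)\ge\delta/2$. Take $T=\{t\in V:\zeta_i(t)\in A_c\}$ and use that the coloring is good.
\end{proof}

\subsection{Bohr Sets}
Put $\eta=\delta^3/500$ and $\epsilon=\eta/2$. For a finite set $\Gamma\subset\R/\Z$ and $0<\rho\le1$, let $d=|\Gamma|+1$ and
\[
B(\Gamma,\rho)=\{t\in\Z:|t|\le\rho L,\ \|\theta t\|\le\rho\text{ for all }\theta\in\Gamma\}.
\]
Sorting the points $(t/L,(\theta t)_{\theta\in\Gamma})$ into cubes and taking differences within a cube gives
\[
|B(\Gamma,\rho)|\ge(\rho/2)^dL,\qquad|B(\Gamma,\rho)|\le4^d|B(\Gamma,\rho/2)|.
\]
Let $Q=\lceil4kd/\epsilon\rceil$ and $\xi=\rho/(2Q)$. Splitting $[\rho/2,\rho]$ into $Q$ equal parts, we find $\rho'$ in this range with $|B(\Gamma,\rho'+\xi)|\le4^{d/Q}|B(\Gamma,\rho')|$. Note that $4^{d(n+1)/Q}\le1+\epsilon$.

We build sets $V_s=B(\Gamma_s,\rho_s')^{n+1}$ in this way. We start from $\Gamma_1=\emptyset$ and $\rho_1=1$, and take $\rho_{s+1}=\xi_s$ and $\Gamma_{s+1}\supseteq\Gamma_s$. Then for all $s'>s$ we have
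\[
|V_s+V_{s'}|\le(1+\epsilon)|V_s|.
\]
Thus translation by an element of $V_{s'}$ changes the mean over $V_s$ of a $[0,1]$-valued function by at most $\epsilon$. It changes the mean of a complex function bounded by $1$ by at most $2\epsilon$. In particular,
\begin{equation}\label{mono}
\sigma_{c,i}(V_{s'})\ge\sigma_{c,i}(V_s)-\epsilon.
\end{equation}
Write $e(x)=e^{2\pi\sqrt{-1}\,x}$. Since $\xi_s\le\epsilon/(8k)$, we also have $|e(\theta\cdot v)-1|\le\epsilon$ whenever $v\in V_{s+1}$ and all coordinates of $\theta\in(\R/\Z)^{n+1}$ lie in $\Gamma_{s+1}$.

\subsection{The Iteration}

\begin{lemma}\label{LemRound}
Let $\Gamma_{s+2}=\Gamma_{s+1}=\Gamma_s$, and suppose $|B(\Gamma_{s+1},\rho'_{s+1})|\ge3$. We can form $\Gamma_{s+3}$ by adding at most $k$ frequencies so that $\sigma_{c,i}(V_{s'})>\sigma_{c,i}(V_s)+\eta$ for some $c$, some $i$, and some $s'\in\{s+1,s+2,s+3\}$.
\end{lemma}

\begin{proof}
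Renumber the four sets as $V_1,\dots,V_4$. Take $c,i,T$ from Lemma \ref{LemPopular} applied to $V_2$, and put $\sigma=\sigma_{c,i}(V_1)$. We may assume that $\sigma_{c,i}(V_2)$ and $\sigma_{c,i}(V_3)$ are at most $\sigma+\eta$. Then $\sigma\ge\delta/4$.

Choose $y$ so that $f(u)=1_{A_c}(y+\pi_i(u))$ has mean $\sigma$ on $V_1$, and let $F_j(u)=\Av_{v\in V_j}f(u+v)$. Both $F_2$ and $F_3$ are at most $\sigma+\eta$ everywhere, and both have mean at least $\sigma-\epsilon$ on $V_1$. So at some point both are at least $\sigma-2\eta$. After changing $y$, we may assume that this point is $0$.

The nonnegative function $\sigma+\eta-F_3$ has mean at most $4\eta$ on $V_2$. Its mean on $T$ is therefore at most $8\eta/\delta\le\sigma/2$. Since $f(u)f(u+t)=0$ for $t\in T$, we obtain
\[
\Av_{u\in V_3,\,t\in T}\,(\sigma-f(u))f(u+t)=\sigma\,\Av_{t\in T}F_3(t)\ge\sigma^2/2.
\]
Let $\theta\in(\R/\Z)^{n+1}$ maximize $\kappa=|\Av_{u\in V_3}(f(u)-\sigma)e(\theta\cdot u)|$. In the left side above, the factor $f(u+t)$ is evaluated only on $V_2+V_3$. By Parseval's identity and the Cauchy--Schwarz inequality, that side is at most
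\[
\kappa\big(|V_2+V_3|/|T|\big)^{1/2}\le2\kappa\delta^{-1/2}.
\]
Hence $\kappa\ge\delta^{5/2}/64>7\eta$.

Add the coordinates of $\theta$ to form $\Gamma_4$. Translating by $v\in V_4$, replacing $e(\theta\cdot v)$ by $1$, and averaging over $v$ gives
\[
\Av_{V_3}|F_4-\sigma|\ge\kappa-3\epsilon>5.5\eta.
\]
On the other hand, $\Av_{V_3}(F_4-\sigma)\ge F_3(0)-\epsilon-\sigma\ge-2.5\eta$. So the positive part of $F_4-\sigma$ has mean greater than $\eta$ on $V_3$, and $\sigma_{c,i}(V_4)>\sigma+\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemDense}]
Apply Lemma \ref{LemRound} in rounds, with $s=1,4,7,\dots$. By \eqref{mono}, if a pair $(c,i)$ is chosen in one round, then its value at the start of every later round exceeds its value at the start of that round by at least $\eta/2$. So each pair is chosen at most $2/\eta+1$ times, and there can be at most $k^2(2/\eta+1)=O(\delta^{-5})$ rounds.

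However, during that many rounds and one more, we have $d=O(\delta^{-6})$, and each step divides the radius by $O(\delta^{-10})$. Every Bohr set that occurs thus has at least
\[
L\exp\big(-O(\delta^{-11}\log(1/\delta))\big)
\]
elements. This is at least $3$ when $C_0$ is large enough, so Lemma \ref{LemRound} applies in all of these rounds. This is a contradiction.
\end{proof}

\end{document}
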